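\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\APS}{\mathsf{APS}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cost}{\mathsf{cost}}

\title{Fair Allocation of Indivisible Goods to Many XOS Agents:\\
Two Fifths of the Maximin Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of the maximin share ($\MMS$) can be guaranteed to agents with
fractionally subadditive (XOS) valuations. Ghodsi, HajiAghayi, Seddighin,
Seddighin, and Yami placed the answer between $1/5$ and $1/2$ for every number
$n\ge2$ of agents. The best lower bounds in the literature are $5/16$ for all $n$
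and $1/3-o(1)$ as $n$ grows.

We prove that all agents can simultaneously receive $2/5-O(1/\sqrt{\log n})$ of
their maximin shares, and even of their anyprice shares. No assumption is made on
the number of items or on their values. The proof uses two main tools. The first
is a rearrangement argument, in which an agent may claim an item at a rate that
increases with the price she herself puts on it. The second converts bounds on the
average damage of a choice into a guarantee for every agent, even in instances
that have no bundle to spare.
\end{abstract}

\section{Introduction}

Indivisible items are to be shared among $n$ agents whose preferences are not
additive. How much can be promised to each of them?

The standard benchmark is the \emph{maximin share} of Budish~\cite{Bud}. It is the
value that an agent secures by splitting the items into $n$ bundles and keeping the
worst one. Procaccia and Wang~\cite{PW} showed that it cannot always be given to
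everyone, even with additive valuations. One therefore looks for
\emph{$\rho$-$\MMS$ allocations}, which give everyone a $\rho$ fraction of it.

Ghodsi et al.~\cite{GHSSY} took up this question for XOS valuations. They proved
that $\rho=1/5$ is always possible and that, for each $n\ge2$, no $\rho>1/2$ is.
The lower bound was raised in~\cite{SS}, then to $3/13$ by Akrami et
al.~\cite{AMSS}, to $4/17$ by Feige and Grinberg~\cite{FG25}, and to $5/16$ by Li
and Sun~\cite{LS}. For large $n$, Feige and Grinberg~\cite{FG26} obtained about
$11/40$. As reported in~\cite[Section 3]{FR}, the proceedings version of their
paper improves this to $1/3-o(1)$.

In this work we obtain $2/5-o(1)$. We do not reach the upper bound of $1/2$, and we
prove nothing new for small $n$. Having many agents does not make the items small:
a single item may be worth a whole share. Nor does it create a surplus. If all
agents want the same $n$ items and nothing else, then not one item can be wasted.

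\subsection{Relation to Other Problems}

\textbf{Other valuation classes:} For additive agents the optimal ratio tends to
$1$ as $n$ grows~\cite{FGadd,LLTWZ}. For subadditive agents, constant ratios were
recently obtained by Neogi, Pashkovich, and Swamy~\cite{NPS} ($1/9$) and by Feige
and Fine~\cite{FF} ($1/8$). Submodular valuations are XOS, so for large $n$ our
bound also exceeds the ratio $10/27$ of Ben Uziahu and Feige~\cite{BUF}.

\textbf{The anyprice share:} Babaioff, Ezra, and Feige~\cite{BEF} introduced the
anyprice share ($\APS$). It is at least the maximin share, and it is also defined
for unequal entitlements. In that generality, Feige and Rashkovits~\cite{FR}
guarantee $1/4$ of it to XOS agents. Our theorem holds for the $\APS$ with equal
entitlements.

\subsection{Our Results and Techniques}

\begin{table}[h]\centering
\caption{Ratios for XOS agents with equal entitlements}
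\begin{tabular}{|l|c|c|}
\hline
 & Every $n$ & $n\to\infty$\\ \hline
Previous work (existence) & $5/16$ \cite{LS} & $1/3-o(1)$ \cite{FG26}\\
Previous work (upper bound) & $1/2$ \cite{GHSSY} & $1/2$ \cite{GHSSY}\\ \hline
Our result (Theorem~\ref{main}) & -- & $2/5-o(1)$\\ \hline
\end{tabular}
\end{table}

\noindent\textbf{Theorem \ref{main}} [restated]. \emph{There is a constant $C$ such
that, for $0<\eta\le1/4$ and $n\ge\exp(C/\eta^2)$, every instance with $n$ XOS
agents has an allocation that gives each agent at least $2/5-\eta$ of her anyprice
share, and hence of her maximin share.}

\medskip
We serve the agents one at a time under the guidance of a potential function.
Potentials for this problem go back to~\cite{GHSSY}, and their use for large $n$ is
due to~\cite{FG26}. Our argument rests on four principles.

\textbf{Gauges:} Each agent starts with $n$ bundles, which the other agents
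gradually damage. A gauge measures what is left of a bundle, and item prices bound
how fast the gauge can drop. This is close to the margins of~\cite{FG26,LS,FR}.

\textbf{Price-dependent rates:} We need an agent who can be served at an average
damage of at most one bundle. It is natural to spread her choice evenly over her
remaining items, but this fails when her few heavy items are indispensable. We let
her take an item that she prices at $\pi$ at rate $1/(1-\pi)$, up to a cap. The rate
increases with the price, so Chebyshev's sum inequality bounds the total damage by
a sum in which each agent's rates meet only her own prices. What remains is an
inequality about a single bundle, which we prove up to the ratio $2/5$.

\textbf{Phasing out:} Two kinds of bundles leave no room for error: one valuable
item, or three items of which any two suffice. Every other bundle has a little
slack. We spend this slack on gradually removing those other bundles from the
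potential while the remaining supply is still large. The first two kinds are then
allocated without loss by a bidding rule in the style of~\cite{BEF,FG25}.

\textbf{Privileges:} One agent's set may contain most of what another agent values.
We then allow the victim to take some of these items back later. Taking items back
already appears in~\cite{GHSSY}. Here it caps the damage of a round at $O(n^{2/3})$
bundles, and it costs each served agent only $o(1)$ of her share.

\section{Preliminaries}

The agents are $1,\dots,n$, and $\cM$ is a finite set of items. A valuation $V_i$
is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions
on $2^{\cM}$. The maximin share $\MMS_i$ is the maximum of $\min_jV_i(P_j)$ over
all partitions $(P_1,\dots,P_n)$ of $\cM$. The anyprice share $\APS_i$, in its
fractional form~\cite{BEF}, is the largest $z$ for which there are a family $\cP_i$
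of sets of value at least $z$ and masses $y_P>0$ with
\begin{equation}\label{load}
\sum_{P\in\cP_i}y_P=n,\qquad
\sum_{P\in\cP_i:\,e\in P}y_P\le1\quad\text{for all }e\in\cM .
\end{equation}
A partition with unit masses satisfies \eqref{load}, so $\APS_i\ge\MMS_i$. For a
function $f$ on items we write $f(S)=\sum_{e\in S}f(e)$. We also write
$x_+=\max\{x,0\}$. Fix $0<\eta\le1/4$.

\begin{definition}
A \emph{weighted instance} gives each agent $i$ a finite family $\cP_i$ of bundles
with masses satisfying \eqref{load}. Each bundle $P$ carries weights
$w_P:P\to\mathbb R_{\ge0}$ with $w_P(P)=5+\eta$. A set $S\subseteq P$ is
\emph{acceptable} for $P$ if $w_P(S)\ge2$.
\end{definition}

Bundles of different agents are distinct objects, even when they contain the same
items.

\begin{observation}\label{reduce}
Suppose that every weighted instance with $n$ agents has pairwise disjoint sets
$A_i\subseteq P_i\in\cP_i$ with $w_{P_i}(A_i)\ge2-\eta$. Then every instance with
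$n$ XOS agents has an allocation that gives each agent $i$ at least
$(2/5-\eta)\APS_i$.
\end{observation}
\begin{proof}
Let $\APS_i>0$, and let $\cP_i$ witness this share. For $P\in\cP_i$, take an
additive function in the representation of $V_i$ that attains $V_i(P)$, and scale
it to have total $5+\eta$ on $P$. This defines $w_P$, and
$V_i(S)\ge\APS_i\cdot w_P(S)/(5+\eta)$ for all $S\subseteq P$. To an agent with
$\APS_i=0$ assign $n$ singleton bundles of dummy items, which are discarded at the
end. Now use $(2-\eta)/(5+\eta)\ge2/5-\eta$, and allocate the leftover items
arbitrarily.
\end{proof}

\section{Many XOS Agents}

From now on we work with a weighted instance. We use the constants
\[
\sigma=\frac{\eta}{3+\eta},\qquad \kappa=\frac{\sigma}{100},\qquad
\zeta=\frac{\kappa^2}{64},\qquad \delta=\tfrac12e^{-2/\zeta},
\]
and the parameters
\[
L=\frac{\kappa\delta n}{8},\qquad R=n^{2/3}.
\]
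The symbols $O_\delta$ and $\Omega_\delta$ hide factors polynomial in $1/\delta$.
Every requirement that $n$ be large is met once $n$ exceeds a fixed power of
$1/\delta$, and so once $n\ge\exp(C/\eta^2)$ for a suitable $C$. The proofs omitted
from Sections~\ref{defs} and~\ref{phase1} appear in Appendices~\ref{appA}
and~\ref{appB}.

\subsection{An Overview of the Algorithm}

Every bundle $P$ keeps a set $F_P\subseteq P$ of \emph{available} items, which only
shrinks. The \emph{supply} of an agent is a weighted sum of the gauges of her
bundles. It starts at $n$ or more. We compare it with a \emph{clock}, which starts
at $n$ and is never below the number of waiting agents.

Each round of Phase 1 serves one agent and leaves a small surplus. If bundles with
slack dominate, we use the surplus to slow down the clock. Otherwise we use it to
lower the coefficient with which such bundles count in the supply. The clock stays
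of order $n$ until either everyone is served or this coefficient is zero. In the
latter case, Phase 2 serves the remaining agents with single items and pairs.

\subsection{Definitions and Observations}\label{defs}

We divide the bundles into three kinds.
\begin{itemize}
\item $P$ is a \emph{single} if some item has weight at least $2$. Initially $F_P$
consists of one such item.
\item Otherwise, $P$ is a \emph{triangle} if it has three items any two of which
form an acceptable set. Initially $F_P$ consists of three such items.
\item Otherwise, $P$ is \emph{flexible}. Initially $F_P=P$.
\end{itemize}
Singles and triangles are called \emph{rigid}. The \emph{rate} of a price
$t\in[0,1]$ is
\[
g(t)=\frac1{1-\min\{t,3/4\}} .
\]

\begin{definition}
A \emph{gauge} for $P$ is a nonnegative function $h$ on the subsets of the initial
available set, with $h(\emptyset)=0$, such that every $F$ with $h(F)>0$ has a
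\emph{certificate}. A certificate consists of prices $\pi:F\to[0,1]$ and
nonnegative weights $\nu(S)$ on the acceptable sets $S\subseteq F$ such that
\begin{enumerate}
\item[\textup{(C1)}] $h(F\setminus T)\ge h(F)-\pi(T)$ for all $T\subseteq F$;
\item[\textup{(C2)}] $\sum_{S\ni e}\nu(S)\le g(\pi(e))$ for all $e\in F$;
\item[\textup{(C3)}] $|\nu|:=\sum_S\nu(S)=\sum_{e\in F}\pi(e)\,g(\pi(e))$.
\end{enumerate}
\end{definition}

Taking $T=F$ gives
\begin{equation}\label{hnu}
h(F)\le\pi(F)\le|\nu| .
\end{equation}

For a single we use $h(F)=|F|$, with price $1$ and $\nu(F)=4$. For a triangle we
use $h(F)=(|F|-1)_+/2$, with all prices equal to $1/2$. Here $\nu$ puts weight $1$
on each pair if $|F|=3$, and weight $2$ on the only pair if $|F|=2$. Conditions
(C1)--(C3) are immediate. A rigid bundle thus has initial gauge $1$, and
\begin{equation}\label{rigid}
|\nu|\le4h(F)\qquad\text{for rigid bundles.}
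\end{equation}
The next lemma is the source of the ratio $2/5$.

\begin{lemma}\label{gauge}
Every flexible bundle $P$ has a gauge with $h(P)\ge1+\eta/3=1/(1-\sigma)$. Its
certificates can be chosen with all prices at most $3/4$ and with $\pi(F)\le5$.
\end{lemma}

Fix these gauges $h_P$. A bundle is deleted as soon as $h_P(F_P)=0$. For every
remaining bundle, let $(\pi_P,\nu_P)$ be the certificate of $F_P$, and put
$g_P(e)=g(\pi_P(e))$. The algorithm maintains a coefficient
$\gamma\in[0,1-\sigma]$. For $e\in F_P$ define
\[
\bigl(d_P(e),\,c_P(e)\bigr)=
\begin{cases}
\bigl(\pi_P(e),\ \pi_P(e)g_P(e)\bigr)&\text{if $P$ is rigid},\\
\bigl(\gamma\pi_P(e),\ (1-\kappa)\pi_P(e)g_P(e)\bigr)&\text{if $P$ is flexible}.
\end{cases}
\]
Two bundles are \emph{alike} if both are singles or both are triangles. Put
$\chi_{PQ}=1$ if $P$ and $Q$ are alike, and $\chi_{PQ}=1+\kappa$ otherwise. We use
the rearrangement argument in the following form.

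\begin{lemma}\label{pair}
If $e\in F_P\cap F_Q$ and $t,t'\in[1-\kappa,1+\kappa]$, then
\[
\chi_{PQ}\bigl(t'g_P(e)d_Q(e)+t\,g_Q(e)d_P(e)\bigr)\le t\,c_P(e)+t'c_Q(e).
\]
\end{lemma}

\subsection{Phase 1: Phasing Out the Flexible Bundles}\label{phase1}

Let $k$ be the number of waiting agents. In this section, sums over agents range
over the waiting ones. For an agent $i$, let $H_i^{r}$ and $H_i^{f}$ be the sums of
$y_Ph_P(F_P)$ over her rigid and her flexible bundles, respectively. Her supply is
\[
H_i=H_i^{r}+\gamma H_i^{f}.
\]
The clock is a real number $K$. Put
\[
s_i=H_i-K,\qquad \varphi(s)=\Bigl(\frac{L}{L+s}\Bigr)^4\quad(s>-L),\qquad
\varphi_i=\varphi(s_i).
\]
We maintain the invariant
\begin{equation}\label{inv}
k\le K,\qquad s_i>-L\ \text{ for every waiting } i,\qquad \sum_i\varphi_i\le K .
\end{equation}
Initially $K=k=n$ and $\gamma=1-\sigma$. Then $H_i\ge n$ by Lemma~\ref{gauge}, so
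\eqref{inv} holds.

To describe a round, define
\begin{gather*}
\mu_i=\varphi(s_i)-\varphi(s_i+1),\qquad \Lambda=\sum_i\mu_i,\qquad
t_i=1+\min\Bigl\{\frac{\varphi_i-1}{\Lambda},\,\kappa\Bigr\},\\
\lambda_i=\frac{\mu_i}{t_i\Lambda},\qquad
B_i=t_i\Lambda-\mu_i=t_i\Lambda(1-\lambda_i).
\end{gather*}
Here $\mu_j$ measures the effect on the potential of a unit of damage to agent $j$,
and $B_i$ is the budget for serving agent $i$. Let $M^{r}$ and $M^{f}$ be the sums
of $\lambda_iy_P|\nu_P|$ over all $i$ and all rigid, respectively flexible,
$P\in\cP_i$. Let $M=M^{r}+M^{f}$.

A \emph{move} is a triple $(i,P,S)$ in which $i$ is waiting, $P\in\cP_i$, and
$S\subseteq F_P$ is acceptable for $P$. Its \emph{damage} to $j\ne i$ and its
\emph{cost} are
\[
\Delta_j=\sum_{Q\in\cP_j}y_Q\,d_Q(S\cap F_Q),\qquad
\cost(i,P,S)=\sum_{j\ne i}\mu_j\sum_{Q\in\cP_j}\chi_{PQ}\,y_Q\,d_Q(S\cap F_Q).
\]
While $k>0$ and $\gamma>0$, we perform the following round.
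\begin{itemize}
\item \textbf{Step 1.} Multiply all masses $y_P$ by a common factor in $(0,1]$ so
that $\sum_i\varphi_i=K$. The quantities above are evaluated after this step.
\item \textbf{Step 2.} Choose a move with
\begin{equation}\label{good}
\cost(i,P,S)\le B_i-\kappa^2\Lambda M^{f}/M .
\end{equation}
Agent $i$ receives $S_i=S$ and stops waiting. Record $P_i=P$.
\item \textbf{Step 3.} Call a waiting agent $j$ \emph{privileged} in this round if
$\Delta_j>6R$. If $j$ is not privileged, remove $S$ from $F_Q$ for all
$Q\in\cP_j$. If $j$ is privileged, remove from each such $F_Q$ only the items
$e\in S\cap F_Q$ with $d_Q(e)\le R\,w_P(e)$.
\item \textbf{Step 4.} If $M^{f}\ge M/2$, the round is of \emph{type A}, and we
replace $K$ by $K-1+\zeta$. Otherwise it is of \emph{type B}, and we replace
$\gamma$ by $(\gamma-\zeta/K)_+$ and then $K$ by $K-1$.
\end{itemize}

Masses only decrease, so the second condition in \eqref{load} always holds, and the
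masses of an agent always sum to at most $n$. In the next four lemmas we consider a
round at whose start \eqref{inv} holds. By induction, they show that every round
can be carried out.

\begin{lemma}\label{clock}
At the start of the round, $\delta n\le K\le n$.
\end{lemma}

In particular $K>L$. As the factor in Step 1 decreases from $1$, the sum
$\sum_i\varphi_i$ increases continuously. It tends to infinity as the least supply
approaches $K-L>0$. Hence Step 1 is possible.

\begin{lemma}\label{weights}
After Step 1 the following hold.
\begin{enumerate}
\item[\textup{(a)}] $\Lambda\ge2/\kappa$ and $1-\kappa\le t_i\le1+\kappa$.
\item[\textup{(b)}] $\sum_i\lambda_i\le1$.
\item[\textup{(c)}] $\kappa\Lambda\le B_i\le2\Lambda$.
\item[\textup{(d)}] $\sum_i\lambda_iH_i\le2K$.
\item[\textup{(e)}] $L+s_i\ge Ln^{-1/4}$, $\ \mu_i=\Omega_\delta(1/n)$, and
$\Lambda=O_\delta(n^{1/4})$.
\end{enumerate}
\end{lemma}

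\begin{lemma}\label{move}
Some move satisfies \eqref{good}.
\end{lemma}
\begin{proof}
Give the move $(i,P,S)$ the weight $\lambda_iy_P\nu_P(S)$. The total weight is $M$,
which is positive because every supply exceeds $K-L$. By (C2) and
$\mu_j=\Lambda t_j\lambda_j$, the weighted sum of the costs is at most
\[
\Lambda\sum_{e}\ \sum_{(i,j):\,i\ne j}\lambda_i\lambda_j
\sum_{\substack{P\in\cP_i,\ Q\in\cP_j\\ e\in F_P\cap F_Q}}
y_Py_Q\,\chi_{PQ}\,t_j\,g_P(e)d_Q(e).
\]
Pair the term $(i,P,j,Q)$ with the term $(j,Q,i,P)$. By Lemma~\ref{pair}, the sum
does not decrease if each $\chi_{PQ}t_jg_P(e)d_Q(e)$ is replaced by $t_ic_P(e)$.
For fixed $e$ and $j$ the masses $y_Q$ sum to at most $1$, and
$\sum_{j\ne i}\lambda_j\le1-\lambda_i$. The weighted sum of the costs is therefore
at most
\[
\sum_i\lambda_iB_i\sum_{P\in\cP_i}y_P\,c_P(F_P).
\]
By (C3), $c_P(F_P)$ equals $|\nu_P|$ if $P$ is rigid, and $(1-\kappa)|\nu_P|$ if $P$
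is flexible. Since $B_i\ge\kappa\Lambda$, the weighted sum of $B_i-\cost(i,P,S)$ is
at least $\kappa^2\Lambda M^{f}$. Some move does at least as well as the weighted
average.
\end{proof}

\begin{lemma}\label{keep}
For large $n$, invariant \eqref{inv} holds after the round.
\end{lemma}
\begin{proof}
The difference $K-k$ does not decrease. Let $(i,P,S)$ be the chosen move. For each
$j$, put $z_j=\zeta$ in a round of type A, and $z_j=\zeta H_j^{f}/K$ in a round of
type B. Since $H_j^{f}\le5n$, we have $z_j=O_\delta(1)$.

We first show that
\begin{equation}\label{z}
2\sum_j\mu_jz_j\le\kappa^2\Lambda M^{f}/M .
\end{equation}
For type A, the left side is $2\zeta\Lambda\le\kappa^2\Lambda/2$, as required. For
type B, inequality \eqref{rigid} and Lemma~\ref{weights}(d) give
$M\le2M^{r}\le16K$. Moreover, $\mu_j\le2\Lambda\lambda_j$, and
$\sum_j\lambda_jH_j^{f}\le M^{f}$ by \eqref{hnu}. So the left side is at most
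$4\zeta\Lambda M^{f}/K=\kappa^2\Lambda M^{f}/(16K)$, and \eqref{z} follows.

Now fix $j\ne i$. In a round of type B, we account for the change in $\gamma$ first.
It lowers $H_j$ by at most $z_j$, and it can only reduce the effect of Step 3. By
(C1), Step 3 lowers $H_j$ by at most $\Delta_j$. If $j$ is privileged, it lowers
$H_j$ by at most $R\,w_P(S)\le6R$, by \eqref{load}. In both types of round, the new
value of $s_j$ therefore satisfies
\[
s_j'\ge s_j+1-\min\{\Delta_j,6R\}-z_j .
\]
We have $L+s_j=\Omega_\delta(n^{3/4})$, whereas $6R+z_j=O_\delta(n^{2/3})$. So
$s_j'>-L$ for large $n$. For the same reason, on the interval
$[s_j-6R-z_j,\,s_j+1]$ we have
\[
|\varphi'|\le(1+\kappa)\,|\varphi'(s_j+1)|\le(1+\kappa)\mu_j .
\]

Write $\Delta_j=u_j+v_j$, where $u_j$ is the contribution of the bundles $Q$ such
that $P$ and $Q$ are alike. Then $u_j\le1$. Indeed, $u_j=0$ if $P$ is flexible. If
$P$ is a single, then $S$ is one item, and these bundles price it at $1$. If $P$ is
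a triangle, the move found in Lemma~\ref{move} takes two items, and these bundles
price each at $1/2$. (A move that takes all three items can be replaced by a pair at
no greater cost, so we never choose one.) We use convexity on $[s_j,s_j+1]$ for the
part $u_j$, and the derivative bound for the rest. This gives
\[
\varphi(s_j')\le\varphi_j-\mu_j+\mu_ju_j+(1+\kappa)\mu_j(v_j+z_j).
\]
Sum over $j\ne i$, and apply \eqref{good} and \eqref{z}:
\[
\sum_{j\ne i}\varphi(s_j')\le(K-\varphi_i)-(\Lambda-\mu_i)+B_i
=K-\varphi_i+(t_i-1)\Lambda\le K-1 .
\]
The new clock is at least $K-1$.
\end{proof}

\subsection{Phase 2: Allocating the Rigid Bundles}

Suppose that Phase 1 ends while some agents are still waiting. Then $\gamma=0$, and
we delete all flexible bundles. Give each waiting agent the fixed budget
$\theta_i=1/(H_i+1)$, where $H_i$ is her supply at this moment. Repeatedly choose a
move $(i,P,S)$ that maximizes $\theta_i/|S|$. Serve agent $i$ with $S_i=S$, record
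$P_i=P$, and remove $S$ from all available sets.

\begin{lemma}\label{phase2}
Phase 2 serves all remaining agents.
\end{lemma}
\begin{proof}
At the start of the phase, $K\ge\delta n-1$, so $r=L/(K+1)\le1$. A weighted harmonic
mean is at most the corresponding arithmetic mean. Hence
\[
(K+1)\theta_i=\frac1{1-r+r\varphi_i^{-1/4}}\le1-r+r\varphi_i^{1/4}
\le1-\frac r4+\frac r4\varphi_i .
\]
Summing and using \eqref{inv}, we get $\sum_i\theta_i\le K/(K+1)<1$.

Suppose that $(i,P,S)$ is chosen while $j$ waits. If $j$ still has a single, then
$\theta_j\le\theta_i/|S|$. If she still has a triangle, then
$\theta_j/2\le\theta_i/|S|$. Each of her prices is thus at most
$\theta_i/(\theta_j|S|)$. By (C1) and \eqref{load}, the move lowers her supply by at
most $\theta_i/\theta_j$. All other agents together lower it by less than
$(1-\theta_j)/\theta_j$, which is her supply at the start of the phase. So she has a
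move for as long as she waits.
\end{proof}

\subsection{The Algorithm Finds a $(2/5-\eta)$-$\MMS$ Allocation}

Every agent now has an acceptable set $S_i\subseteq P_i$. Because of the privileges,
these sets may overlap. We give each item to the last agent who took it, and we let
$A_i\subseteq S_i$ be the set that agent $i$ keeps.

\begin{lemma}\label{loss}
For every agent $i$ we have $w_{P_i}(S_i\setminus A_i)=O_\delta(n^{-1/12})$.
\end{lemma}
\begin{proof}
An agent served in Phase 2 loses nothing. Consider the round of Phase 1 in which $i$
is served. By \eqref{good} and Lemma~\ref{weights}(c), we have
$\sum_{j\ne i}\mu_j\Delta_j\le2\Lambda$. Lemma~\ref{weights}(e) then gives
$\sum_{j\ne i}\Delta_j=O_\delta(n^{5/4})$. So the round has $O_\delta(n^{5/4}/R)$
privileged agents, and only they can take items of $S_i$ later.

Each of them takes a subset of just one bundle $Q$. Every item $e\in S_i$ that stayed
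in $F_Q$ satisfied $w_{P_i}(e)<d_Q(e)/R$ in this round, and $d_Q(F_Q)\le5$. So each
privileged agent takes weight at most $5/R$ from agent $i$. The total loss is
$O_\delta(n^{5/4}/R^2)=O_\delta(n^{-1/12})$.
\end{proof}

\begin{theorem}\label{main}
There is a constant $C$ such that, for $0<\eta\le1/4$ and $n\ge\exp(C/\eta^2)$, every
instance with $n$ XOS agents has an allocation that gives each agent at least
$2/5-\eta$ of her anyprice share, and hence of her maximin share.
\end{theorem}
\begin{proof}
By Lemmas~\ref{move}, \ref{keep}, and~\ref{phase2}, the algorithm serves every agent
of a weighted instance. The sets $A_i$ are disjoint. By Lemma~\ref{loss}, they satisfy
$w_{P_i}(A_i)\ge2-\eta$ for large $n$. Observation~\ref{reduce} completes the proof.
\end{proof}

\begin{remark}
Above $2/5$, new bundles without slack appear. One example has weights proportional
to $(2,1,1,1)$. It is neither a single nor a triangle, yet any two of its subsets with
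more than $2/5$ of the weight intersect. Improving the ratio by this method would need
both stronger gauges and a replacement for Phase 2.
\end{remark}

\appendix
\section{Omitted Proofs of Section \ref{defs}}\label{appA}

\begin{proof}[Proof of Lemma \ref{gauge}]
Write $w=w_P$. An item is \emph{heavy} if its weight exceeds $1$, and \emph{light}
otherwise. Since $P$ is flexible, it has at most two heavy items. Each heavy item $c$
has \emph{deficit} $2-w(c)\in(0,1)$.

If $P$ has at most one heavy item, put $\omega=1$. If it has two, call them $a$ and
$b$, with deficits $\alpha\le\beta$ respectively, and put $\omega=\beta$. In both cases
every light item has weight at most $\omega$. Indeed, in the second case a light item
of weight at least $\beta$ would form a triangle with $a$ and $b$. In that case the
light items of $P$ have total weight
\begin{equation}\label{x0}
1+\alpha+\beta+\eta .
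\end{equation}
Put $D=2+\omega$.

\medskip\noindent\textbf{The gauge.} For $F\subseteq P$, let $x$ be the total weight of
its light items, and let $\bar x=\min\{x,2\}$. Define
\[
D\cdot h(F)=\begin{cases}
(x-2)_+&\text{if $F$ has no heavy item},\\
(x-r)_+&\text{if $F$ has exactly one heavy item, with deficit $r$},\\
x+1-\alpha&\text{if $F$ has two heavy items}.
\end{cases}
\]
In each case $h(P)=1+\eta/D\ge1+\eta/3$.

\medskip\noindent\textbf{The prices.} Let $h(F)>0$. A light item gets the price
$\pi(e)=w(e)/(2+w(e))\ge w(e)/D$. If $F$ has exactly one heavy item, its price is
$(\bar x-r)/D$. If $F$ has two, then
\[
\pi(a)=\frac{1+(\min\{x,\beta\}-\alpha)_+}{D},\qquad
\pi(b)=\frac{\max\{1,\ \bar x-\beta\}}{D}.
\]
Light prices are at most $1/3$. If $P$ has one heavy item, its price is at most $2/3$.
If $P$ has two, then by \eqref{x0} each heavy price is at most
$(1+\beta+\eta)/(2+\beta)\le3/4$. Also, $\pi(F)\le(5+\eta)/2+3/2\le5$.

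To check (C1), remove the heavy items of $T$ first. Removing light weight $t$ afterwards
lowers $h$ by at most $t/D$, which the light prices cover. Removing the only heavy item
of $F$ lowers $h$ by exactly $(\bar x-r)/D$. If $F$ has two heavy items, then removing
$a$, removing $b$, or removing both lowers $D\cdot h$ by
\[
1-\alpha+\min\{x,\beta\},\qquad 1-\alpha+\min\{x,\alpha\},\qquad 1-\alpha+\bar x ,
\]
respectively. These amounts are at most $D\pi(a)$, $D\pi(b)$, and $D\pi(a)+D\pi(b)$.

\medskip\noindent\textbf{The dual inequality.} Since $\nu$ can be scaled down, it
suffices to obtain (C2) with $|\nu|\ge\sum_e\pi(e)g(\pi(e))$. By linear programming
duality, we must show that
\[
\sum_{e\in F}\bigl(p(e)-\pi(e)\bigr)g(\pi(e))\ge0
\]
whenever $p\ge0$ and $p(S)\ge1$ for all acceptable $S\subseteq F$. We may assume
$p\le1$. For a heavy item $c\in F$, put $Y_c=1-p(c)$ and $G_c=1/(1-\pi(c))$. Put
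\[
q=\frac1x\sum_{e\in F\text{ light}}p(e)\,(2+w(e)),
\]
with $q=0$ if $x=0$. A light item has rate $1+w(e)/2$, so it suffices to prove
\begin{equation}\label{dual0}
\sum_{c\in F\text{ heavy}}(Y_cG_c-1)\le(q-1)\,x/2 .
\end{equation}

Let $0<r\le\bar x$. Arrange the light items of $F$ as consecutive arcs on a circle of
length $x$, and choose a uniformly random arc of length $r$. The items that it meets
have total weight at least $r$. It meets $e$ with probability at most $(r+w(e))/x$. The
function $t\mapsto(r+t)/(2+t)$ is nondecreasing, so some set of light items has weight
at least $r$ and $p$-value at most $q(r+\omega)/D$. Consequently,
\begin{align}
q&\ge1&&\text{if }x\ge2,\label{q1}\\
q&\ge Y_cD/(r+\omega)&&\text{if $c\in F$ is heavy with deficit }r\le x.\label{q2}
\end{align}
If $F$ has no heavy item, then $x>2$, and \eqref{q1} proves \eqref{dual0}. In the other
cases, \eqref{q1} shows that it suffices to prove
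\begin{equation}\label{dual}
\sum_{c\in F\text{ heavy}}(Y_cG_c-1)\le(q-1)\,\bar x/2 .
\end{equation}

\medskip\noindent\textbf{One heavy item.} Here $x>r$. Replace $q$ by its lower bound
\eqref{q2}. Then \eqref{dual} is affine in $Y_c\in[0,1]$. At $Y_c=0$ it says that
$\bar x\le2$. At $Y_c=1$ it says that
\[
\frac{\bar x-r}{D-\bar x+r}\le\frac{2-r}{r+\omega}\cdot\frac{\bar x}2 .
\]
This holds because $\bar x-r\le(2-r)\bar x/2$ and $D-\bar x+r\ge r+\omega$.

\medskip\noindent\textbf{Two heavy items.} Now $D=2+\beta$. The pair $\{a,b\}$ is
acceptable, so $Y_a+Y_b\le1$. We must show that
\begin{equation}\label{two}
Y_aG_a+Y_bG_b\le2+(q-1)\,\bar x/2 .
\end{equation}
We use four estimates.

\smallskip
\emph{(i) If $\pi(c)=1/D$, then $G_c\le2-\beta/2$.} Indeed, $G_c=2-\beta/(1+\beta)$.

\smallskip
\emph{(ii) If $x\ge\alpha$, then
$G_a-2\le\frac{\bar x}2\cdot\frac{2-\alpha}{\alpha+\beta}$.}
Put $u=\min\{x,\beta\}\le\bar x$. Then
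\[
G_a-2=\frac{2u-2\alpha-\beta}{1+\alpha+\beta-u}.
\]
If this is positive, it is at most $u-2\alpha$. The claim then follows from
\[
(u-2\alpha)(\alpha+\beta)\le(u-2\alpha)(1+\alpha)\le u-\alpha\le u(1-\alpha/2).
\]

\emph{(iii) If $x\ge\beta$, then $G_b-2\le\frac{\bar x}2\cdot\frac{2-\beta}{2\beta}$.}
For $\bar x\le1+\beta$ this follows from (i). Otherwise $G_b=D/(2+2\beta-\bar x)$, and
the right side is at least $(1+\beta)(2-\beta)/(4\beta)\ge1/(2\beta)$. If
$\beta\ge1/3$, then $\bar x\le2$ gives $G_b-2\le1/\beta-3/2\le1/(2\beta)$. If
$\beta<1/3$, then \eqref{x0} gives $2+2\beta-\bar x\ge3/4$. In that case
$G_b-2\le10/9<1/(2\beta)$.

\smallskip
\emph{(iv) If $x\ge\beta$, then
$(\alpha+\beta)(G_a-2)+2\beta(G_b-2)\le\frac{\bar x}2(2-\alpha-2\beta)$.}
The first term on the left is
\[
A=\frac{(\alpha+\beta)(\beta-2\alpha)}{1+\alpha},
\]
and it satisfies $A\le\beta^2$ and $A\le\beta-\alpha$. Regard both sides as functions of
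$\bar x\in[\beta,2]$, using the formula $G_b=D/(D-\max\{1,\bar x-\beta\})$. The left
side is convex and nondecreasing, and the right side is linear. At $\bar x=2$ we have
$2\beta(G_b-2)=2-3\beta$, so the inequality reduces to $A\le\beta-\alpha$. If
$2-\alpha-2\beta\le0$, monotonicity gives the claim on the whole interval. Otherwise, at
$\bar x=\beta$ the left side is at most $A-\beta^2\le0$ by (i), and convexity gives the
claim.

\smallskip
We now prove \eqref{two} on the region $Y_a,Y_b\ge0$, $Y_a+Y_b\le1$. It always holds at
$(0,0)$.
\begin{itemize}
\item Let $x<\alpha$. Both heavy prices are $1/D$. By (i), the left side of \eqref{two}
is at most $2-\beta/2\le2-x/2$, which suffices because $q\ge0$.
\item Let $\alpha\le x<\beta$. Replace $q$ by $Y_aD/(\alpha+\beta)$. The inequality is
then affine. It holds at $(0,1)$ by (i), and at $(1,0)$ by (ii).
\item Let $x\ge\beta$. Replace $q$ by $\max\{Y_aD/(\alpha+\beta),\,Y_bD/(2\beta)\}$. The
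segment from $(0,0)$ to $Z=(\alpha+\beta,\,2\beta)/(\alpha+3\beta)$ cuts the region into
two parts, and the inequality is affine on each of them. It holds at $(1,0)$, $(0,1)$,
and $Z$ by (ii), (iii), and (iv), respectively.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma \ref{pair}]
We omit the argument $e$. If $P$ and $Q$ are alike, they have the same price and the same
rate, and equality holds. Otherwise, put $E=\pi_Pg_P+\pi_Qg_Q$. Since $g$ is
nondecreasing,
\[
g_P\pi_Q+g_Q\pi_P=E-(\pi_P-\pi_Q)(g_P-g_Q)\le E .
\]
We claim that $g_Pd_Q+g_Qd_P\le(1-\sigma/14)E$. If both bundles are flexible, this follows
from $\gamma\le1-\sigma$. In the other cases $E\le7$, so it suffices to save $\sigma/2$.
\begin{itemize}
\item For a single and a triangle, $(\pi_P-\pi_Q)(g_P-g_Q)=1$.
\item If $P$ is rigid, $Q$ is flexible, and $\pi_Q<1/4$, this product is at least
$\frac14(2-\frac43)=\frac16\ge\sigma/2$.
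\item If $P$ is rigid, $Q$ is flexible, and $\pi_Q\ge1/4$, then
$g_P(\pi_Q-d_Q)\ge\sigma/2$.
\end{itemize}
This proves the claim. Since $\sigma/14\ge7\kappa$, the left side in the lemma is at most
$(1+\kappa)^2(1-7\kappa)E\le(1-\kappa)^2E$. The right side is at least $(1-\kappa)^2E$.
\end{proof}

\section{Omitted Proofs of Section \ref{phase1}}\label{appB}

\begin{proof}[Proof of Lemma \ref{clock}]
Let $n=K_0>K_1>\dots>K_T=K$ be the values of the clock so far. Consecutive values differ by
at most $1$, so
\[
\sum_{t<T}\frac1{K_t}\ge\int_K^n\frac{du}{u+1}=\ln\frac{n+1}{K+1}.
\]
Each round of type A raised $K-k$ by $\zeta$, and the other rounds left it unchanged. So
there were at most $K/\zeta$ rounds of type A, and they contribute at most $1/\zeta$ to the
sum. Since $\gamma$ is still positive, each round of type B lowered it by exactly
$\zeta/K_t$. These rounds therefore also contribute at most $1/\zeta$. Hence
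$K+1\ge(n+1)e^{-2/\zeta}\ge2\delta n$, which gives $K\ge\delta n$ for $n\ge1/\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
Put $\ell_i=L+s_i=L\varphi_i^{-1/4}$. Then $\mu_i=\varphi_i\,\rho(\ell_i)$, where
\[
\rho(\ell)=1-\Bigl(\frac{\ell}{\ell+1}\Bigr)^4 .
\]
The function $\rho$ is decreasing, and $1/(\ell+1)\le\rho(\ell)\le4/\ell$.

(a) Since $\sum_i\varphi_i=K\ge k$, the agents with $\varphi_i\ge1/2$ contribute at least
$K/2$ to this sum. For large $n$ they satisfy $\ell_i+1\le2L$. Hence
$\Lambda\ge K/(4L)\ge2/\kappa$. It follows that $t_i\ge1-1/\Lambda\ge1-\kappa$. The upper
bound on $t_i$ holds by definition.

(b) We show that, for every $i$,
\begin{equation}\label{tangent}
\mu_i\Bigl(1-\frac1{t_i}\Bigr)\ge\rho(L)\,\frac{\varphi_i-1}{\Lambda}.
\end{equation}
Suppose first that $t_i=1+(\varphi_i-1)/\Lambda$. The left side is then
$\rho(\ell_i)\,(\varphi_i/t_i)\,(\varphi_i-1)/\Lambda$, and $t_i$ lies between $1$ and
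$\varphi_i$. So $\rho(\ell_i)\varphi_i/t_i$ is at least $\rho(L)$ when $\varphi_i\ge1$, and
at most $\rho(L)$ when $\varphi_i\le1$. Both cases give \eqref{tangent}. Otherwise
$t_i=1+\kappa$ and $\varphi_i>1$. The left side is then at least
$\rho(L)\varphi_i\kappa/2\ge\rho(L)\varphi_i/\Lambda$.

Summing \eqref{tangent} yields
$\Lambda-\Lambda\sum_i\lambda_i\ge\rho(L)(K-k)/\Lambda\ge0$.

(c) Clearly $B_i\le t_i\Lambda\le2\Lambda$. If $t_i=1+\kappa$, then $B_i\ge\kappa\Lambda$
because $\mu_i\le\Lambda$. Otherwise
$B_i=\Lambda-1+\varphi_i-\mu_i\ge\Lambda-1\ge\kappa\Lambda$.

(d) We have $\mu_i\,(s_i)_+\le4\varphi_i\,(s_i)_+/\ell_i\le4\varphi_i$ and
$\lambda_i\le2\mu_i/\Lambda$. By (a) and (b),
\[
\sum_i\lambda_iH_i\le K+\sum_i\lambda_i(s_i)_+\le K+8K/\Lambda\le2K .
\]

(e) From $\varphi_i\le K\le n$ we get $\ell_i\ge Ln^{-1/4}$. Therefore
$\Lambda\le4Kn^{1/4}/L=O_\delta(n^{1/4})$. Finally, $s_i\le H_i\le5n$, so
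$\mu_i\ge L^4/(L+5n+1)^5=\Omega_\delta(1/n)$.
\end{proof}

\end{document}
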